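# Vacuum energies for the relativistic Landau problem with non-uniform fields and curved boundaries

Claude

*Autonomous unpublished manuscript*

## I. Introduction

The zero-point energy of a quantum field is infinite, but its response to a change of boundary conditions can be finite, as Casimir found [1]. For a Dirac field with one-particle levels $E_j$, mode summation with zeta regularization starts from

$$E_0=-\tfrac12\,\mu^{p+1}\sum_{E_j\ne0}|E_j|^{-p}\,\Big|_{p=-1},\tag{1}$$

where $\mu$ is a mass scale.

In a uniform magnetic field the levels can be found by separation of variables. Cougo-Pinto, Farina and Tort [2] obtained the energy for periodic and antiperiodic conditions along the field, and Correa [3] for an arbitrary twist $\alpha$. Later work treated MIT bag plates normal to the field [4], more general self-adjoint plates [5], and variants with Lorentz violation or further compact directions [6]. All these calculations need a uniform field and a flat geometry aligned with it. In [2–4] the lowest Landau level makes the finite-size energy grow linearly with the field.

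Here we determine this linear term for **any smooth non-vanishing magnetic field, smooth bag walls of any shape, any twist and any mass $m\ge0$**. Write charge times field as $\lambda\mathbf B(x)$. We prove that, as $\lambda\to\infty$, Casimir energy differences are obtained from

$$E=\frac{\lambda}{2\pi}\int\mathcal E(\gamma)\,d\Phi(\gamma)+o(\lambda).\tag{2}$$

The integral runs over field lines $\gamma$, weighted by the flux of $\mathbf B$, and $\mathcal E(\gamma)$ is the Casimir energy of a $1+1$ dimensional fermion on $\gamma$. At a wall this fermion obeys the bag condition, whatever the angle of incidence. On a closed line its twist differs from $\alpha$ by an explicit magnetic and geometric phase.

The physical picture is not new. Maldacena, Milekhin and Popov [7] assigned a two-dimensional Casimir energy to each field line of a magnetic wormhole, using a WKB argument for massless fermions. The closest rigorous results are Savale's Weyl laws and trace formula on closed contact manifolds [8]. That trace formula concerns isolated, non-resonant closed lines, each contributing $O(1)$. The terms of order $\lambda$ in (2) come from walls and from families of closed lines, which it does not cover. Strong-field bag spectra have been analysed in two dimensions [9], and strong non-uniform fields without walls in [10]. Our proof borrows Gaussian beams [11] and the peak-section and rescaling ideas used for Bergman kernels [12].

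Section II fixes the Hamiltonian and classifies the field lines.

Section III collects the spectrum and vacuum energy of a single line.

Section IV reduces the three-dimensional spectrum to that of the lines, and Section V deduces (2).

Sections VI and VII apply the result to twisted and to bag boundary conditions. The appendices contain the uniform estimates, the beam construction and an independent check of the geometric phase.

## II. Generalities

Let $M$ be $\mathbb R^3$ or its quotient by a lattice of translations. The fermions occupy an open set $\Omega\subset M$ with compact closure and smooth, possibly empty, boundary. The field $\mathbf B$ is smooth, divergence-free and nowhere zero on a neighbourhood of $\overline\Omega$. We put $\mathbf b=\mathbf B/|\mathbf B|$.

Let $\nabla_\lambda=\nabla-i\mathbf A_\lambda$ be any unitary connection on that neighbourhood with $\operatorname{curl}\mathbf A_\lambda=\lambda\mathbf B$. A twist

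$$\psi(x+L\hat z)=e^{i\alpha}\psi(x)\tag{3}$$

is regarded as part of the connection. We let $\lambda\to\infty$ through the values allowed by flux quantization. Constants $C,c>0$ never depend on $\lambda$ or on the connection.

With two commuting sets of Pauli matrices $\tau_i,\sigma_i$, the Hamiltonian is

$$H=\tau_3D+m\tau_1,\qquad D=-i\boldsymbol\sigma\cdot\nabla_\lambda,\qquad D^2=-\nabla_\lambda^2-\lambda\,\boldsymbol\sigma\cdot\mathbf B.\tag{4}$$

If $\mathbf n$ is the outward normal and $\sigma_n=\boldsymbol\sigma\cdot\mathbf n$, the bag condition reads

$$\tau_2\sigma_n\psi=-\psi\quad\text{on }\partial\Omega.\tag{5}$$

This is an elliptic boundary condition. On the $H^1$ spinors satisfying it, $H$ is self-adjoint with compact resolvent [13].

Parametrize field lines by arc length $s$, and stop them when they meet $\partial\Omega$. Let $\gamma_x$ be the line through $x$, and $\ell$ its length. The flow of $\mathbf b$ preserves the measure $|\mathbf B|\,dx=d\Phi\,ds$. Call a line *regular* if it is of one of three types:

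1. a segment meeting the wall transversally at both ends;
2. a closed line whose linearized return map is the identity;
3. a non-closed line, infinite in both directions.

Almost every point lies on a regular line. Points on lines that reach the wall tangentially are critical values of the flow map $\partial\Omega\times\mathbb R\to M$, so they form a null set by Sard's theorem. Half-infinite lines carry no flux, since $\int_\Omega|\mathbf B|<\infty$. Finally, the closed lines with length in $[T,3T/2)$ are fixed points of countably many local first-return maps, and the derivative of a smooth map is the identity at every density point of its fixed set.

For a regular closed line define

$$\Theta(\gamma)=\Theta_{\rm em}+\frac14\oint_\gamma\mathbf b\cdot\operatorname{curl}\mathbf b\;ds+\pi\nu .\tag{6}$$

Here $e^{-i\Theta_{\rm em}}$ is the parallel transport around $\gamma$. For a line closing after $n_\gamma$ translations by $L\hat z$, this means $\Theta_{\rm em}=n_\gamma\alpha-\oint_\gamma\mathbf A_\lambda$. To define $\nu$, carry two transverse vectors around $\gamma$ with the linearized flow, projecting them normally to $\mathbf b$. Together with $\mathbf b$ they form a loop of frames. We set $\nu=0$ if this loop is contractible and $\nu=1$ otherwise.

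## III. Spectrum and vacuum energy in 1+1 dimensions

On a regular line let $h_\gamma=-i\tau_3\partial_s+m\tau_1$ act on two-component functions $a(s)$, with the conditions

$$\begin{aligned}&\tau_2a=a\ \text{ at the initial end},\quad \tau_2a=-a\ \text{ at the final end}&&\text{(segment)},\\ &a(s+\ell)=e^{i\Theta}a(s)&&\text{(closed line)}.\end{aligned}\tag{7}$$

At energy $i\omega$ the transfer matrix is $\exp[\ell(m\tau_2-\omega\tau_3)]$. With $\kappa=\sqrt{\omega^2+m^2}$, the levels are therefore the zeros of $\Delta=\cosh\kappa\ell+(m/\kappa)\sinh\kappa\ell$ on a segment, and of $\Delta=2\cosh\kappa\ell-2\cos\Theta$ on a closed line. If $N_\gamma\in\{0,2\}$ is the number of ends,

$$\log\Delta=\kappa\ell+\frac{N_\gamma}2\log\frac{\kappa+m}{2\kappa}+\log\Delta_\gamma,\tag{8}$$

where $\Delta_\gamma=1+\frac{\kappa-m}{\kappa+m}e^{-2\kappa\ell}$ or $\Delta_\gamma=1-2e^{-\kappa\ell}\cos\Theta+e^{-2\kappa\ell}$, respectively. The familiar Casimir energies $\mathcal E(\gamma)=-\frac1\pi\int_0^\infty\log\Delta_\gamma\,d\omega$ are

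$$\mathcal E_{\rm seg}(\ell)=-\frac1\pi\int_0^\infty\log\Big(1+\frac{\kappa-m}{\kappa+m}e^{-2\kappa\ell}\Big)d\omega,\qquad 
\mathcal E_{\rm cl}(\ell,\Theta)=\frac{2m}{\pi}\sum_{j\ge1}\frac{\cos j\Theta}{j}K_1(jm\ell).\tag{9}$$

For $m=0$ they equal $-\pi/24\ell$ and $(2/\pi\ell)\sum_j j^{-2}\cos j\Theta$.

We need these energies as convergent traces. Write $T_F(\gamma)=\ell^{-1}\operatorname{Tr}F(h_\gamma)$, meaning the trace per unit length if $\ell=\infty$. Fix $\delta>0$ and an even real function $\Lambda$ whose Fourier transform $\hat\Lambda\in C_c^\infty(-\delta,\delta)$ equals 1 near the origin. Then

$$F_\delta(E)=|E|-(\Lambda*|\cdot|)(E)=-\frac2\pi\int_0^\infty\big(1-\hat\Lambda(t)\big)\frac{\cos tE}{t^2}\,dt\tag{10}$$

is continuous and rapidly decreasing.

By Hadamard factorization, the Laplace transform of the distribution $\operatorname{Tr}\cos th_\gamma$ is $\partial_\omega\log\Delta$. The last term of (8) contributes $O(e^{-\ell\operatorname{Re}\omega})$ in a right half-plane, so its inverse transform vanishes for $t<\ell$. If $\ell\ge\delta$, we may drop $\hat\Lambda$ when inserting that term in (10). Using $t^{-2}=\int_0^\infty\omega e^{-\omega t}d\omega$ and integrating by parts gives

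$$-\tfrac12T_{F_\delta}(\gamma)=C_0+C_1\frac{N_\gamma}{\ell}+\frac{\mathcal E(\gamma)}{\ell},\qquad\ell\ge\delta.\tag{11}$$

The constants $C_0,C_1$ come from the first two terms of (8) and depend only on $m$ and $\Lambda$. On an infinite line the Laplace transform per unit length is $\omega/\kappa$, so (11) holds with the last two terms set to zero.

## IV. Spectrum in 3+1 dimensions

Let $P_\pm=\frac12(1\pm\boldsymbol\sigma\cdot\mathbf b)$ and $\|\psi\|_D=\|\psi\|+\|D\psi\|$. Appendix A proves two estimates that hold up to the wall, for $\psi$ in the domain of $H$ and of $H^3$ respectively:

$$\|P_-\psi\|\le C\lambda^{-1/4}\|\psi\|_D,\tag{12}$$

$$\sup_{\overline\Omega}|\psi|\le C\lambda^{1/2}\|(H+i)^3\psi\|.\tag{13}$$

We also use two elementary facts. For real Lipschitz $g$, the divergence theorem gives

$$\int_\Omega\psi^\dagger\boldsymbol\sigma\cdot\nabla g\,\psi=\int_{\partial\Omega}g\,\psi^\dagger\sigma_n\psi+2\operatorname{Im}\int_\Omega g\,\psi^\dagger D\psi.\tag{14}$$

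For a unit vector $\mathbf e$ with $\mathbf e\cdot\mathbf b\ge2c$, we have pointwise

$$\psi^\dagger\boldsymbol\sigma\cdot\mathbf e\,\psi\ge c|\psi|^2-C|P_-\psi|^2.\tag{15}$$

Fix a point $x_0\in\Omega$ on a regular line $\gamma$, with $s=0$ at $x_0$. Put $B_*=|\mathbf B(x_0)|$ and $\mathcal N=(\lambda B_*/2\pi)^{1/2}$. Let $\chi_\pm$ be unit spinors with $\boldsymbol\sigma\cdot\mathbf b\,\chi_\pm=\pm\chi_\pm$.

Appendix B constructs a Gaussian beam $u_\lambda$ of width $\lambda^{-1/2}$ along $\gamma$. Let $\varphi(s)$ be a two-component test function supported in a fixed compact interior arc, shorter than $\ell$ if $\gamma$ is closed. Then $J\varphi=\varphi(s)\otimes u_\lambda$ has the following properties.

**(a)** $\langle J\varphi_1,J\varphi_2\rangle\to\langle\varphi_1,\varphi_2\rangle$, and $J\varphi$ concentrates on the arc.

**(b)** For $\psi$ in the domain of $H$,

$$|\langle J\varphi,H\psi\rangle-\langle Jh_\gamma\varphi,\psi\rangle|\le C\big(\lambda^{-1/4}\|\varphi\|+\lambda^{-1/2}\|\varphi'\|\big)\|\psi\|_D.\tag{16}$$

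**(c)** Take the third axis along $\mathbf b(x_0)$. Then $\mathcal N^{-1}u_\lambda(x_0+y/\sqrt\lambda)\to e^{-B_*|y_\perp|^2/4}\chi_+$, with a Gaussian bound, in a gauge whose rescaling tends to the symmetric gauge.

**(d)** If $\gamma$ is closed, $\|J[\varphi(\cdot-\ell)]-e^{-i\Theta}J\varphi\|\to0$.

It suffices to work along subsequences on which $e^{i\Theta}$ converges. We write $h$ for the limiting operator $h_\gamma$.

### A. Amplitudes and their boundary conditions

For a bounded sequence in $L^2(\Omega)$, write $\psi_\lambda\rightharpoonup a$ if $\langle J\varphi,\psi_\lambda\rangle\to\langle\varphi,a\rangle$ for every test function. By (a), every bounded sequence has a subsequence with such an amplitude $a\in L^2(\gamma)$, and $J\varphi\rightharpoonup\varphi$. The norm of $a$ on an open arc is at most the lower limit of the norms of $\psi_\lambda$ on any neighbourhood of that arc.

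Suppose that $\psi_\lambda\rightharpoonup a$ and $H\psi_\lambda\rightharpoonup\tilde a$. By (16), $-i\tau_3a'+m\tau_1a=\tilde a$, so $a\in H^1$. On a closed line, (d) gives the twisted condition in (7).

Now consider the final end $s_+$ of a segment. Choose a cutoff $\theta$, equal to 1 near that end, on whose support $\mathbf b\cdot\mathbf n\ge2c$. Here $\mathbf n=-\nabla r$, with $r$ the distance to the wall. By (5), the component $\xi=\frac12(1+\tau_2)\psi_\lambda$ satisfies $\sigma_n\xi=-\xi$ on the wall.

Apply (14) to $\xi$, with $g=\theta^2(1-r/d)_+$ and $d$ small. The boundary term is non-positive. If $Y$ is the norm of $\theta\xi$ on the layer $r<d$, it follows that

$$\frac1d\int_{r<d}\theta^2\,\xi^\dagger\sigma_n\xi\le CY.$$

By (15) and (12), $cY^2\le C(dY+\lambda^{-1/2})$. Letting $\lambda\to\infty$,

$$\int_{s_+-d}^{s_+}|(1+\tau_2)a|^2ds\le Cd^2.$$

Since $a$ is continuous, $\tau_2a(s_+)=-a(s_+)$. At the initial end use $\frac12(1-\tau_2)\psi_\lambda$. Both $\mathbf b\cdot\mathbf n$ and the boundary term change sign, and the same argument gives $\tau_2a=a$.

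Thus $a$ belongs to the domain of $h$, and $ha=\tilde a$. The angle of incidence does not appear in the limiting condition.

Apply this to $(H\pm i)^{-1}\psi_\lambda$. Every subsequential amplitude must equal $(h\pm i)^{-1}a$. The functions $F\in C_0(\mathbb R)$ for which

$$\psi_\lambda\rightharpoonup a\quad\Longrightarrow\quad F(H)\psi_\lambda\rightharpoonup F(h)a\tag{17}$$

therefore form a closed algebra containing $(E\pm i)^{-1}$. By the Stone–Weierstrass theorem, (17) holds for all $F\in C_0(\mathbb R)$.

### B. Point values

We next show that, if $(H+i)^3\psi_\lambda$ is bounded and $\psi_\lambda\rightharpoonup a$, then

$$\mathcal N^{-1}\psi_\lambda(x_0)\to a(0)\otimes\chi_+.\tag{18}$$

The functions $\Psi_\lambda(y)=\lambda^{-1/2}\psi_\lambda(x_0+y/\sqrt\lambda)$ are uniformly bounded and locally equicontinuous (Appendix A). Any subsequential limit $\Psi$ solves $D_*\Psi=0$ on $\mathbb R^3$, where $D_*$ has the constant field $B_*$.

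By (12) and Fatou's lemma, the spin-down part of $\Psi$ is square integrable. It vanishes, because $D_*^2$ preserves spin and is at least $B_*$ on that part. The equation then says that $\Psi$ is independent of $y_3$ and equals $e^{-B_*|y_\perp|^2/4}$ times an entire function of $y_1+iy_2$. The mean value property gives

$$\Psi(0)=\frac{B_*}{2\pi}\int e^{-B_*|y_\perp|^2/4}\,\Psi\,dy_\perp.$$

Let $\varrho_d(s)=d^{-1}\varrho(s/d)$ be a compactly supported mollifier, and let $v\in\mathbb C^2$. The last formula and (c) yield

$$\mathcal N^{-1}P_-\psi_\lambda(x_0)\to0,\qquad\langle J(\varrho_{1/\sqrt\lambda}\,v),\psi_\lambda\rangle-\mathcal N^{-1}(v\otimes\chi_+)^\dagger\psi_\lambda(x_0)\to0.\tag{19}$$

To pass from the scale $\lambda^{-1/2}$ to a fixed scale $d$, let $\varphi$ be the compactly supported solution of $-i\tau_3\varphi'=(\varrho_{1/\sqrt\lambda}-\varrho_d)v$. It satisfies $\|\varphi\|\le C\sqrt d$ and $\|\varphi'\|\le C\lambda^{1/4}$. Hence (16) gives

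$$|\langle J((\varrho_{1/\sqrt\lambda}-\varrho_d)v),\psi_\lambda\rangle|\le C\sqrt d+o(1).$$

Let $\lambda\to\infty$ and then $d\to0$. Since $a$ is continuous, this and (19) prove (18).

### C. The density of levels

Let $F\in C_c(\mathbb R)$ be real, and set

$$K_\lambda=\mathcal N^{-1}F(H)(\cdot,x_0)\,v\otimes\chi_+,\qquad K=F(h)(\cdot,0)\,v.$$

The sequence $K_\lambda$ is bounded, by (13). Equations (17) and (18) say that $\langle K_\lambda,\psi_\lambda\rangle\to\langle K,a\rangle$ whenever $\psi_\lambda\rightharpoonup a$.

Taking $\psi_\lambda=J\varphi$ shows that $K_\lambda\rightharpoonup K$. Taking next $\psi_\lambda=K_\lambda$ shows that $\|K_\lambda\|^2\to\|K\|^2$. With $\chi_-$ in place of $\chi_+$, the same argument gives the limit zero. Summing over a basis,

$$\lambda^{-1}\operatorname{tr}F^2(H)(x_0,x_0)\to\frac{B_*}{2\pi}\operatorname{tr}F^2(h)(0,0).\tag{20}$$

Squares span $C_c(\mathbb R)$. Moreover, (13) implies that the normalized eigenfunctions satisfy

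$$\sum_j(1+E_j^2)^{-3}|\psi_j(x)|^2\le C\lambda\qquad(x\in\overline\Omega).\tag{21}$$

The corresponding one-dimensional sums are bounded uniformly in $\gamma$. On a segment each $\tau_2$ component vanishes at one end, so $\sup|a|^2\le2\|a\|\|a'\|$. On the other lines the length is bounded below, and the usual Sobolev inequality applies.

These bounds extend (20) to every continuous test function that is $o(E^{-6})$ at infinity, and they allow dominated convergence in $x_0$. The right side of (20) is continuous in $\Theta$, which removes the passage to subsequences. Averaging along each line with $|\mathbf B|dx=d\Phi\,ds$, we have proved the following.

**Theorem 1.** *If $F$ is continuous and $F(E)=o(E^{-6})$ at infinity, then, uniformly in the connection,*

$$\operatorname{Tr}F(H)=\frac{\lambda}{2\pi}\int_\Omega|\mathbf B(x)|\,T_F(\gamma_x)\,dx+o(\lambda).\tag{22}$$

The uniformity holds because the sequence of connections was arbitrary.

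## V. Vacuum energy in 3+1 dimensions

A Casimir energy compares systems that look alike locally. Consider finitely many configurations $(\Omega_i,H_i)$ in the same field, with real weights $c_i$. Call the combination *balanced* if, for some $\delta>0$ independent of $\lambda$ and smaller than the injectivity radius, the following holds. In every ball of radius $\delta$, the configurations fall into classes with the same domain and gauge-equivalent connections, and the weights in each class add up to zero.

Two examples are the difference between two twists, and the interaction energy of two disjoint closed bodies $\mathcal K_1,\mathcal K_2$ in a container $\Omega$:

$$E_{\rm int}=E_0(\Omega\setminus(\mathcal K_1\cup\mathcal K_2))-E_0(\Omega\setminus\mathcal K_1)-E_0(\Omega\setminus\mathcal K_2)+E_0(\Omega).\tag{23}$$

Condition (5) makes the normal current $\psi^\dagger\tau_3\sigma_n\psi$ vanish. The usual energy estimate on light cones then shows that $e^{itH}$ propagates with speed at most 1. Since $\hat\Lambda$ is supported in $(-\delta,\delta)$, the diagonal of $\Lambda(H_i-E)$ at $x$ depends only on the class of $i$ at $x$. Hence

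$$\sum_ic_i\operatorname{Tr}\Lambda(H_i-E)=0\qquad(E\in\mathbb R).\tag{24}$$

Fix $\lambda$. Let $f_p$ be $|E|^{-p}$ times a smooth cutoff that vanishes near $E=0$ and equals 1 outside an interval containing no non-zero level. For $\operatorname{Re}p>6$, equations (21), (24) and Fubini's theorem give

$$\zeta(p):=\sum_ic_i\operatorname{Tr}f_p(H_i)=\sum_ic_i\operatorname{Tr}(f_p-\Lambda*f_p)(H_i).$$

The function $\Lambda$ has integral 1 and vanishing higher moments. By Taylor's formula, $f_p-\Lambda*f_p$ is rapidly decreasing, locally uniformly in $p$. Therefore $\zeta$ is entire. The Casimir energy $E_{\rm Cas}=-\frac12\zeta(-1)$ is finite and independent of $\mu$, and needs no renormalization.

At $p=-1$, the function $|E|-f_{-1}$ has compact support and vanishes on the spectra. Its convolution with $\Lambda$ drops out by (24). Thus, exactly,

$$E_{\rm Cas}=-\tfrac12\sum_ic_i\operatorname{Tr}F_\delta(H_i).\tag{25}$$

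The function $F_\delta$ does not depend on $\lambda$, so Theorem 1 applies. We then insert (11). A line through $x$ shorter than $\delta$ is common to all members of its class, so such lines cancel from both sides of (11) in the weighted sum. The term $C_0$ cancels pointwise. The term $C_1$ integrates to $C_1\sum_ic_i\int_{\partial\Omega_i}|\mathbf B\cdot\mathbf n|=0$. What remains is the precise form of (2).

**Theorem 2.** *For every balanced combination and every $m\ge0$,*

$$\boxed{\;E_{\rm Cas}=\frac{\lambda}{2\pi}\int dx\,|\mathbf B(x)|\sum_{i:\,x\in\Omega_i}c_i\,\frac{\mathcal E(\gamma_x^i)}{\ell(\gamma_x^i)}+o(\lambda)\;}\tag{26}$$

*uniformly in the twists. Here $\gamma_x^i$ is the line through $x$ in $\Omega_i$, and $\mathcal E$ is given by (9) with the phase (6). Infinite lines contribute zero.*

## VI. Vacuum energy with twisted boundary conditions

Take a rectangular torus of height $L$ and cross-section $S$, with condition (3). Let $E_{\rm tw}(\alpha)$ be the average of $E_0(\alpha)-E_0(\alpha')$ over $\alpha'$. By Bloch decomposition, this subtracts the energy per period of the infinitely long system.

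Lines with $n_\gamma=0$ cancel in the difference. For the others, $\mathcal E_{\rm cl}$ averages to zero over $\alpha'$. Theorem 2 gives

$$E_{\rm tw}=\frac{\lambda m}{\pi^2}\int_{\gamma\ {\rm closed},\ n_\gamma\ne0}d\Phi\,\sum_{j\ge1}\frac{\cos j\Theta(\gamma)}{j}K_1\big(jm\ell(\gamma)\big)+o(\lambda),\tag{27}$$

with the massless form of (9) when $m=0$.

**Uniform field.** For $\mathbf B=B_0\hat z$, the finite-size part of the result of [3] is

$$E_{\rm tw}=\frac{\lambda B_0SL}{4\pi^2}\sum_{j\ge1}\cos j\alpha\int_0^\infty\frac{dt}{t^2}\,e^{-m^2t-j^2L^2/4t}\coth(\lambda B_0t).$$

The factor printed there as $e^{ij\alpha}$ must be read as $\cos j\alpha$, because the images $j$ and $-j$ are complex conjugates. As $\lambda\to\infty$, this becomes (27) with $\ell=L$ and $\Theta=\alpha$.

**Sheared field.** Let $\mathbf B=(0,B_1\cos(2\pi x/L_x),B_0)$, where $L_x$ is the period in $x$ and $B_1\ne0$. The lines are straight, and they close on the torus for only countably many $x$. Hence

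$$E_{\rm tw}=o(\lambda).\tag{28}$$

The linear growth found in [2,3] is destroyed by any fixed shear of this form, however small.

**Helical field.** Let $\mathbf B=B_0(\tan\vartheta\cos Qz,\ \tan\vartheta\sin Qz,\ 1)$, with $Q=2\pi/L$. Every line is a closed helix of radius $R_h=\tan\vartheta/Q$ and length $L/\cos\vartheta$. Shrinking $\vartheta$ to zero shows that $\nu=0$, and direct calculation gives $\mathbf b\cdot\operatorname{curl}\mathbf b=-Q\sin^2\vartheta$.

Choose $\mathbf A_\lambda$ as the transverse potential of $\lambda B_0\hat z$ minus $\lambda\mathbf B_\perp/Q$. The two parts contribute $\pi\lambda B_0R_h^2$ and $-2\pi\lambda B_0R_h^2$ to $\oint\mathbf A_\lambda$. Therefore

$$E_{\rm tw}=\frac{\lambda B_0S}{2\pi}\,\mathcal E_{\rm cl}\Big(\frac L{\cos\vartheta},\ \alpha+\pi\lambda B_0R_h^2-\frac{\pi\sin^2\vartheta}{2\cos\vartheta}\Big)+o(\lambda).\tag{29}$$

The allowed fields have $\lambda B_0S\in2\pi\mathbb Z$. If $\pi R_h^2/S$ is irrational, the phase is equidistributed. The energy then changes sign infinitely often as the field grows, for every fixed $\alpha$.

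## VII. Vacuum energy with bag boundary conditions

Place two disjoint smooth convex bodies in the field $B_0\hat z$, inside a spherical container of radius $R$. In (23), a vertical line contributes only if it meets both bodies. It then contributes $\mathcal E_{\rm seg}(d)$, where $d(x,y)$ is the vertical gap, together with three terms $O(1/R)$ from segments that reach the container. If $\Sigma$ is the overlap of the vertical shadows of the bodies,

$$\lim_{R\to\infty}\lim_{\lambda\to\infty}\frac{E_{\rm int}}\lambda=\frac{B_0}{2\pi}\int_\Sigma\mathcal E_{\rm seg}\big(d(x,y)\big)\,dx\,dy.\tag{30}$$

Thus the proximity approximation, with gaps measured along the field, becomes exact at every separation. When $\Sigma$ has positive area, this energy is negative and increases as the bodies are pulled apart along the field.

For $m=0$ and two spheres of radius $r_0$, whose centres lie a distance $l$ apart along the field, (30) gives

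$$E_{\rm int}\simeq-\frac{\pi\lambda B_0}{48}\Big(\frac l2\log\frac l{l-2r_0}-r_0\Big).\tag{31}$$

For $l\gg r_0$ this leading term is $-\pi\lambda B_0r_0^2/48l$, which decays like a Coulomb potential.

For parallel plates at distance $L$, take periodic transverse directions and the container $|z|<R$. Let the field make an angle $\vartheta<\pi/2$ with the normal. The flux per unit area is $B_0\cos\vartheta$, and the segments between the plates have length $L/\cos\vartheta$. In the same order of limits,

$$\frac{E_{\rm int}}S\simeq\frac{\lambda B_0\cos\vartheta}{2\pi}\,\mathcal E_{\rm seg}\Big(\frac L{\cos\vartheta}\Big).\tag{32}$$

For $m=0$ this is $-\lambda B_0\cos^2\vartheta/48L$. At $\vartheta=0$ it reproduces the strong-field value of [4].

## VIII. Summary of the results

We have reduced the spectrum of a Dirac field in a strong magnetic field to one-dimensional spectra on the field lines (Theorem 1), and obtained the leading Casimir energy (Theorem 2). No symmetry is needed, and the lines may be closed, quasi-periodic, chaotic or cut by walls.

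For twisted conditions, the linear term is carried by closed lines, with the phase (6). It can disappear under shear or oscillate in sign. For bag walls, it is carried by segments, which gives explicit energies for tilted fields and curved bodies.

The results concern the leading order as $\lambda\to\infty$ at fixed mass and geometry, and we give no rate for the remainder. Fields with zeros and walls with edges are not covered.

## Appendix A: Uniform estimates

**Boundary values.** Integration by parts and (5) give

$$\int_{\partial\Omega}|\psi|^2=2\operatorname{Re}\langle\tau_1\psi,\tau_3D\psi\rangle\le\|\psi\|_D^2.\tag{A1}$$

**Spin alignment.** Choose a slightly larger domain $\Omega'\supset\overline\Omega$, with $\Omega'=\Omega$ if there is no wall. Let $f=P_-\psi$, extended by zero. For $\eta=P_-\eta\in H_0^1(\Omega')$, equation (4) gives

$$\|D\eta\|^2=\|\nabla_\lambda\eta\|^2+\lambda\int|\mathbf B||\eta|^2.$$

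By the Lax–Milgram lemma there is such an $\eta$ with $P_-D^2\eta=f$, and it satisfies

$$\|D\eta\|+\|\nabla_\lambda\eta\|+\sqrt\lambda\,\|\eta\|\le C\lambda^{-1/2}\|f\|.$$

The remainder $f_1=P_+D^2\eta=-P_+[\nabla_\lambda^2,P_-]\eta$ involves only one derivative of $\eta$, with coefficients independent of $\lambda$. So $\xi=D\eta$ satisfies

$$D\xi=f+f_1,\qquad\|\xi\|+\|f_1\|\le C\lambda^{-1/2}\|f\|.$$

Multiply $\xi$ by a fixed cutoff, supported in $\Omega'$ and equal to 1 on $\overline\Omega$. Applying (4) to the product gives $\|\nabla_\lambda\xi\|_{L^2(\Omega)}\le C\|f\|$. The divergence theorem then gives

$$\int_{\partial\Omega}|\xi|^2\le C\|\xi\|\big(\|\xi\|+\|\nabla_\lambda\xi\|_{L^2(\Omega)}\big)\le C\lambda^{-1/2}\|f\|^2.$$

Finally,

$$\|f\|^2=\langle\psi,D\xi-f_1\rangle=\langle D\psi,\xi\rangle-i\int_{\partial\Omega}\psi^\dagger\sigma_n\xi-\langle\psi,f_1\rangle.$$

By (A1), the right side is at most $C\lambda^{-1/4}\|\psi\|_D\|f\|$. This proves (12).

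**Thin slabs.** Fix $x_0\in\overline\Omega$, and put $\mathbf e=\mathbf b(x_0)$ and $t=\sqrt\lambda\,(x-x_0)\cdot\mathbf e$. Let $\theta\ge0$ be a cutoff of fixed size, equal to 1 near $x_0$, with $\mathbf e\cdot\mathbf b\ge\frac12$ on its support. Use $g=\theta\max(-1,\min(1,t))$ in (14). By (A1),

$$\sqrt\lambda\int_{|t|<1}\theta\,\psi^\dagger\boldsymbol\sigma\cdot\mathbf e\,\psi\le C\|\psi\|_D^2.$$

Together with (15) and (12), this gives, uniformly in $x_0$,

$$\int_{\Omega\cap\{|x-x_0|<\lambda^{-1/2}\}}|\psi|^2\le C\lambda^{-1/2}\|\psi\|_D^2.\tag{A2}$$

**Pointwise bounds.** In the radial gauge about $x_0$, put $\Psi(y)=\lambda^{-1/2}\psi(x_0+y/\sqrt\lambda)$. In these variables the operator $\tilde H=H/\sqrt\lambda$, the wall and the boundary condition are smooth with bounds independent of $\lambda$ and $x_0$. Apply the local elliptic estimate to $\tilde H\Psi$ and then to $\Psi$. On balls intersected with the rescaled domain,

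$$\|\Psi\|_{H^2(|y|<1/2)}\le C\sum_{k=0}^2\|\tilde H^k\Psi\|_{L^2(|y|<1)}\le C\|(H+i)^3\psi\|.$$

The last step is (A2) applied to $\psi$, $H\psi$ and $H^2\psi$. The embedding $H^2\subset C^{0,1/2}$ gives (13). It also gives the equicontinuity used in Section IV.B, since the rescaled gauge changes have locally bounded derivatives.

## Appendix B: The beam along a field line

**Coordinates.** Choose an oriented orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf b)$ along $\gamma$ such that $\boldsymbol\epsilon=\mathbf e_1+i\mathbf e_2$ has derivative parallel to $\mathbf b$. Its spin lift $\chi_\pm(s)$ satisfies

$$\boldsymbol\sigma\cdot\boldsymbol\epsilon\,\chi_-=2\chi_+,\qquad\chi_+^\dagger\boldsymbol\sigma\chi_-=\bar{\boldsymbol\epsilon},\qquad\chi_\pm^\dagger\chi_\pm'=0.$$

Use tube coordinates $x=\gamma(s)+y_1\mathbf e_1+y_2\mathbf e_2$, unrolling the tube if $\gamma$ is closed. On the line, $\nabla s=\mathbf b$.

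On the disc $s=0$, choose a complex coordinate $w=\sqrt{B_*}(y_1+iy_2)+O(|y|^2)$ whose area element is the flux. Extend $w$ as a constant along field lines. Then $\mathbf B=\nabla\operatorname{Re}w\times\nabla\operatorname{Im}w$, so we may use the gauge $\mathbf A_\lambda=\frac\lambda2\operatorname{Im}(\bar w\nabla w)$.

On the line write $\nabla w=w_+\boldsymbol\epsilon+w_-\bar{\boldsymbol\epsilon}$, so that $|w_+|^2-|w_-|^2=|\mathbf B|$. Define

$$\beta(s)=-\frac{w_-}{\bar w_+},\qquad q(s)=\frac{|\mathbf B|}{\bar w_+},\qquad\mathbf Z=\nabla w+\beta\nabla\bar w+\tfrac12\beta'\bar w\nabla s.$$

Then $|\beta|<1$, and on the line $\mathbf Z=q\boldsymbol\epsilon$ is a null vector. The Gaussian

$$G=\exp\big[-\tfrac\lambda4(|w|^2+\beta\bar w^2)\big]$$

satisfies $\nabla_\lambda G=-\frac\lambda2\bar w\,\mathbf Z\,G$ and $|G|\le e^{-c\lambda|y|^2}$. Set

$$u_\lambda=\sqrt{\lambda/2\pi}\;G\,W,\qquad W=\rho(s)\,\boldsymbol\sigma\cdot\mathbf Z\,\chi_-(s).$$

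A fixed cutoff in $y$ is understood, and its effect is exponentially small. Then

$$iDu_\lambda=\sqrt{\lambda/2\pi}\;G\Big[-\tfrac\lambda2\rho\,\bar w\,(\mathbf Z\cdot\mathbf Z)\chi_-+\boldsymbol\sigma\cdot\nabla W\Big].\tag{B1}$$

**Transport equation.** We choose $\rho$ so that $\chi_+^\dagger\boldsymbol\sigma\cdot\nabla W=0$ on the line. There $\operatorname{curl}\mathbf Z=\frac12\beta'\,\mathbf b\times\nabla\bar w$, and hence

$$\chi_+^\dagger\boldsymbol\sigma\cdot\nabla W=2q\rho'+i\rho\,\bar{\boldsymbol\epsilon}\cdot\operatorname{curl}\mathbf Z=2q\rho'+\rho\beta'\bar w_-.\tag{B2}$$

Differentiating $\mathbf b\cdot\nabla w=0$ gives $(\partial_iw)'=-(\partial_ib_j)\partial_jw$. Also $\bar\epsilon_i\epsilon_j\partial_ib_j=\operatorname{div}\mathbf b+i\,\mathbf b\cdot\operatorname{curl}\mathbf b$. Since $q=\frac12\bar{\boldsymbol\epsilon}\cdot\mathbf Z$,

$$q'=-\tfrac12q\,(\operatorname{div}\mathbf b+i\,\mathbf b\cdot\operatorname{curl}\mathbf b)+\beta'\bar w_-.$$

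Eliminate $\beta'\bar w_-$ and use $\operatorname{div}\mathbf b=-|\mathbf B|'/|\mathbf B|$. Expression (B2) then vanishes for the choice

$$W\big|_\gamma=2\rho q\,\chi_+=|\mathbf B|^{1/4}q^{1/2}\exp\Big(-\frac i4\int_0^s\mathbf b\cdot\operatorname{curl}\mathbf b\Big)\chi_+,\tag{B3}$$

where the root is continued from $q(0)=\sqrt{B_*}$.

**Properties (a) and (c).** Gaussian integration gives

$$\frac\lambda{2\pi}\int|G|^2dy\to\frac1{|\mathbf B|\sqrt{1-|\beta|^2}}=\frac{|w_+|}{|\mathbf B|^{3/2}}.$$

By (B3), this is the inverse of $|W|^2$ on the line, which proves (a). Property (c) follows from $\beta(0)=0$ and $W(x_0)=\sqrt{B_*}\chi_+$.

**Property (b).** Each of $\bar w$, $\mathbf Z\cdot\mathbf Z$, $P_+\chi_-$, $P_+\boldsymbol\sigma\cdot\nabla W$ and $(\boldsymbol\sigma\cdot\nabla s-1)W$ is $O(|y|)$. By (B1), the norm of $Du_\lambda$ on each cross-section is $O(1)$. The norms of $P_+Du_\lambda$ and $(\boldsymbol\sigma\cdot\nabla s-1)u_\lambda$ there are $O(\lambda^{-1/2})$. Now

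$$HJ\varphi-Jh_\gamma\varphi=-i\tau_3\varphi'\otimes(\boldsymbol\sigma\cdot\nabla s-1)u_\lambda+\tau_3\varphi\otimes Du_\lambda.$$

Pair this with $\psi$, and use (12) for the part containing $P_-Du_\lambda$. The result is (16).

**Property (d).** On a regular closed line, one circuit changes $w$ by $O(|y|^2)$. Hence $\beta$ and $\mathbf Z|_\gamma$ are periodic, and the exponent of $G$ changes by $O(\lambda|y|^3)$.

Our gauge potential vanishes on the line and changes by $O(\lambda|y|^2)$ after a circuit. The corresponding trivialization therefore returns multiplied by $\exp[-i\Theta_{\rm em}+iO(\lambda|y|^3)]$. Against the Gaussian, these errors have norm $O(\lambda^{-1/2})$.

Up to a positive factor, $q^{1/2}\chi_+$ is the spin lift of the frame $(\operatorname{Re}\mathbf Z,\operatorname{Im}\mathbf Z,\mathbf b)$. Shrinking $w_-$ to zero shows that this loop of frames is homotopic to $(\nabla\operatorname{Re}w,\nabla\operatorname{Im}w,\mathbf b)$, which is dual to the loop defining $\nu$. So $q^{1/2}\chi_+$ returns multiplied by $(-1)^\nu$. With (B3), the total factor is $e^{-i\Theta}$, with $\Theta$ given by (6).

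## Appendix C: A check with the helical field

This check is not used in the proofs. For the helical field of Section VI, pass to the frame rotating with $\mathbf B_\perp$ and shift the Landau oscillator. Then $D$ separates into the operators

$$\sqrt{\lambda B_0}\,\big[(\sigma_1-\tan\vartheta\,\sigma_3)X+\sigma_2P\big]+\sigma_3\Big[k+\frac{\pi\lambda B_0R_h^2}L+\frac Q2(X^2+P^2-\sigma_3)\Big].$$

Here $[X,P]=i$ and $kL\in\alpha+2\pi\mathbb Z$, and each operator has multiplicity $\lambda B_0S/2\pi$.

The first bracket has a single zero mode, a constant spinor times $e^{-X^2/(2\cos\vartheta)}$. In this state $\langle\sigma_3\rangle=\cos\vartheta$ and $\langle X^2+P^2\rangle=\frac12(\cos\vartheta+1/\cos\vartheta)$. First-order perturbation theory gives the low levels

$$\cos\vartheta\Big(k+\frac{\pi\lambda B_0R_h^2}L\Big)-\frac Q4\sin^2\vartheta.$$

These are the numbers $(\Theta+2\pi j)/\ell$, $j\in\mathbb Z$, for the phase in (29). In particular, they agree with the sign and the factor $\frac14$ in (6).
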